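\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\del\partial
\newcommand\eps\epsilon
\newcommand\RR{\mathbb R}
\newcommand\Hcal{\mathcal H}
\newcommand\Kcal{\mathcal K}
\newcommand\Ical{\mathcal I}
\newcommand\Qcal{\mathcal Q}
\newcommand\Scal{\mathcal S}
\newcommand\Gcal{\mathcal G}
\newcommand\ud{\underline\partial}
\newcommand\one{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{\bf The zero mass problem for Klein-Gordon equations with long-range quadratic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coupled Klein-Gordon fields of masses $m\in[0,1]$ and $1$ in three space dimensions. For small compactly supported data we prove global existence and pointwise decay uniformly in $m$. No divergence or null structure is required of the interactions between the two fields, so the light field may act on the heavy one as a long-range potential. We also determine the limit $m\to0$: the scattering amplitudes of the heavy field converge after a phase proportional to $\log(1/m)$ is removed, and in general they diverge otherwise. The main tool is a mass independent version of the conformal $L^2$ estimate on hyperboloids, proved by duality.
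\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Model problem and main results}

Let $\Box=-\del_t^2+\Delta$ and $m\in[0,1]$. We study the system
\begin{equation}\label{eq:model}
\begin{aligned}
-\Box u+m^2u&=F(u,\del u,v,\del v),\\
-\Box v+v&=h^{\alpha\beta}(u)\del_\alpha\del_\beta v+ib^\alpha(u)\del_\alpha v+c(u)v+G(u,\del u,v,\del v)
\end{aligned}
\end{equation}
in $\RR^{1+3}$, where $u$ takes values in $\RR^{d_1}$ and $v$ in $\mathbb C^{d_2}$. The coefficients $h^{\alpha\beta}=h^{\beta\alpha}$, $b^\alpha$, $c$ are real linear forms on $\RR^{d_1}$. The functions $F,G$ are polynomials in the real and imaginary parts of their arguments, without constant or linear terms. Their terms of degree at least three are arbitrary. On the quadratic terms we assume:
\begin{itemize}
\item[(H1)] Those terms of $F$ which involve only $(u,\del u)$ are combinations of the null forms $\del^\alpha u_j\del_\alpha u_k$ and $\del_\alpha u_j\del_\beta u_k-\del_\beta u_j\del_\alpha u_k$.
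\item[(H2)] The sum $\Qcal(v,\del v)$ of those terms of $F$ which involve only $(v,\del v)$ is invariant under $v\mapsto e^{i\theta}v$, $\theta\in\RR$.
\item[(H3)] $G$ contains no product of an undifferentiated $u_j$ with a component of $(v,\del v)$.
\end{itemize}
The data
\begin{equation}\label{eq:data}
(u,\del_tu,v,\del_tv)(2,\cdot)=(u_0,u_1,v_0,v_1)
\end{equation}
are supported in the unit ball. We write $r=|x|$, $s=\sqrt{t^2-r^2}$ and $y=x/t$.

For a real field $v$ (and $b=0$), condition (H2) is no restriction. Indeed, we may extend any real quadratic form by $\Qcal(\Re v,\del\Re v)+\Qcal(\Im v,\del\Im v)$ and evaluate the other terms of $F,G$ at $\Re v$. Real data then give real solutions. For two real scalar fields, therefore, the only semilinear quadratic terms left out are the non-null self-interactions of $u$ in the first equation, and $u\del v$ in the second.

Dong \cite{Dong1} treated the case
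\begin{equation}\label{eq:Dong}
-\Box u+m^2u=M_1v^3+P^\alpha\del_\alpha(v^2),\qquad
-\Box v+v=N_1(\del_tu)^2+N_2u^3+N_3uv .
\end{equation}
For data small in $H^{15}\times H^{14}$ he obtained global solutions with $|u|\lesssim(t+mt^{3/2})^{-1}$ and $|v|\lesssim t^{-3/2+\delta}$, and he left open the case of more general quadratic terms in the first equation. Our first result answers this question under the same assumption on the data, and it improves both decay rates.

\begin{theorem}\label{thm:main}
Assume (H1)--(H3). There are $\eps_0,C>0$, depending only on $d_1,d_2$ and on bounds for the degrees and coefficients in \eqref{eq:model}, with the following property. If $m\in[0,1]$ and
\[
\|(u_0,v_0)\|_{H^{15}}+\|(u_1,v_1)\|_{H^{14}}\le\eps\le\eps_0,
\]
then \eqref{eq:model}--\eqref{eq:data} has a solution for all $t\ge2$. It is supported in $\{r\le t-1\}$ and satisfies
\begin{equation}\label{eq:decay}
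|u(t,x)|\le\frac{C\eps}{t+t\sqrt{ms}+mt^{3/2}},\qquad
|v(t,x)|\le C\eps\,(s/t)^{1/2}\,t^{-3/2}.
\end{equation}
\end{theorem}

In the region $r\le t/2$ the first bound reads $|u|\lesssim\eps\min(t^{-1},m^{-1/2}t^{-3/2})$. Thus the mass improves the decay there from the time $m^{-1}$ on, whereas the bound of \cite{Dong1} gives an improvement only after the time $m^{-2}$.

To describe the limit $m\to0$, let
\[
n_\alpha=\del_\alpha s,\qquad
p_\pm(u,y)=c(u)\mp b^\alpha(u)n_\alpha-h^{\alpha\beta}(u)n_\alpha n_\beta .
\]
Here $n=(1-|y|^2)^{-1/2}(1,-y)$ depends only on $y$.

\begin{theorem}\label{thm:limit}
Assume in addition that $F$ depends only on $(v,\del v)$, and that the coefficients and the data are independent of $m$. Denote the solution by $(u^m,v^m)$. If $\eps_0$ is small enough, the following holds for some $\kappa>0$, locally uniformly in $|y|<1$ in (i) and (iii).
\begin{itemize}
\item[(i)] There are amplitudes $a^m_\pm(y)\in\mathbb C^{d_2}$ and real functions $\Theta_\pm(y)$ such that, as $s\to\infty$,
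\[
s^{3/2}v^m=\sum_\pm a^m_\pm e^{\pm is}+o(1)\quad(m>0),\qquad
s^{3/2}v^0=\sum_\pm a^0_\pm e^{\pm i(s-\Theta_\pm\log s)}+o(1).
\]
\item[(ii)] Let $W_m$ be the retarded solution of $(-\Box+m^2)W_m=\one_{t>r}\,s^{-3}\sum_\pm\Qcal(a^0_\pm,\pm ina^0_\pm)$. By scaling, $W_m(t,x)=mW_1(mt,mx)$ for $m>0$, and $W_0=U(y)/s$. Then $\Theta_\pm=\frac12p_\pm(U(y),y)$, and
\[
|u^m-W_m|\le Ct^{-1}\big((t-r)^{-\kappa}+m^\kappa(1+ms)^{-1/2}\big)\qquad(r\le t-1,\ s\ge2).
\]
\item[(iii)] There are real functions $\Xi_\pm(y)$, independent of $m$, such that
\[
a^m_\pm=a^0_\pm\exp\Big(\mp i\big(\Theta_\pm\log\tfrac1m+\Xi_\pm\big)\Big)+O(m^\kappa),\qquad 0<m\le1 .
\]
\item[(iv)] For the real scalar system $-\Box u+m^2u=v^2$, $-\Box v+v=uv$, and any such data with $(v_0,v_1)\ne0$, we have $(a^0_+,a^0_-)\not\equiv0$ and $\Theta_\pm=U/2>0$ everywhere. Hence the amplitudes have no pointwise limit as $m\to0$.
\end{itemize}
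\end{theorem}

The proof also gives $|W_m-W_0|\lesssim m^2t$. In case (iv) it follows that $u^m\sim U(y)/s$ for $1\ll s\ll m^{-1}$. So the transition time $m^{-1}$ in \eqref{eq:decay} is optimal, and by (i) so is the rate $t^{-3/2}$ of $v$.

\subsection*{Previous work and new ideas}

For $m=0$, global existence is known for many systems of the form \eqref{eq:model}. Katayama \cite{Katayama} treated a large class in which $u$ may appear undifferentiated if its source has a divergence structure. LeFloch and Ma \cite{LM-cmp} treated a quadratic source $\Qcal(v,\del v)$ coupled to $u\del^2v$, and Dong and Wyatt \cite{DW} treated the term $uv$ in both equations. Modified scattering for models of this kind was established by Ionescu and Pausader \cite{IP}, by Chen and Lindblad \cite{CL}, and for the massive Dirac-wave system by Borges \cite{Borges}. In particular, the type of behaviour in Theorem \ref{thm:limit}(i) is known for each fixed mass. The papers \cite{IP,Borges} do not need compact support, which we do.

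Less is known uniformly in the mass. Besides \cite{Dong1}, Dong \cite{Dong2} treated systems with a common mass $m$ and null form nonlinearities, and proved convergence as $m\to0$ with an error $m^2t^{1+\delta}$. A vanishing Dirac mass was treated by Dong, LeFloch and Wyatt \cite{DLW} and by Zhang \cite{Zhang}. Zhao \cite{Zhao} treated the Dirac-Klein-Gordon system with both masses in $[0,1]$ in four space dimensions, and raised the three-dimensional problem. To our knowledge, no earlier uniform result in $\RR^{1+3}$ covers the system in Theorem \ref{thm:limit}(iv). The divergent phase in (iii) is a counterpart of the one found when the screening of a Coulomb potential is removed \cite{Dalitz}. For the Hartree equation, the passage from the Yukawa to the Coulomb potential was studied by Cho and Lee \cite{ChoLee}.

The method of \cite{Dong1} rests on a uniform bound for $\|u\|_{L^2}$. With the source $v^2$ there is no such bound, since $u$ then has size $t^{-1}$ throughout the cone when $m=0$. The method of \cite{LM-cmp} uses Kirchhoff's formula, to which the mass adds an oscillating tail. We proceed in two steps.

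First, we show that the $L^2$ bound which Ma and Huang \cite{MH} derived from the conformal energy holds for every mass, although conformal invariance is lost. We test the equation against a backward free solution and apply Hardy's inequality to the latter. The estimate can be localised in $t-r$. In this form it shows that a source of size $t^{-3}$ produces the decay \eqref{eq:decay}, with no logarithmic loss.

Second, this linear estimate costs two boosts of the source, and boosts of $v$ decay more slowly than $v$ because they differentiate its logarithmic phase. As in \cite{IP,CL}, the phase cancels in the non-oscillating part of $\Qcal$. We use this cancellation inside the bootstrap argument to recover the rate $t^{-3}$ for eight derivatives of the source.

The other tools are known. The hyperboloidal energies and the ordinary differential equation along rays come from \cite{Klainerman85,LM-book,LM-cmp}, and the extra decay of $v$ near the light cone goes back to \cite{Klainerman93}. Substitutions such as $u+uv$ and $v-u^2$ appear in \cite{Tsutsumi,Katayama,DW}.

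\subsection*{Some special types of quadratic nonlinearities}

\paragraph{Divergence form sources.}
For \eqref{eq:Dong} we have $\Qcal(a,\pm ina)=0$. Hence $W_m$, $\Theta_\pm$ and $\Xi_\pm$ vanish, and $a^m_\pm=a^0_\pm+O(m^\kappa)$. The two further types of sources discussed in \cite{Dong1} are admissible in Theorem \ref{thm:main}.

\paragraph{The quasilinear model.}
Both theorems apply to the model of \cite{LM-cmp,IP} with a mass $m$ added to the wave equation. Here $F=\Qcal$ and $b=c=G=0$.

\paragraph{The Yukawa coupling.}
Let $\Gamma^\alpha$ be the Dirac matrices, and consider
\[
-i\Gamma^\alpha\del_\alpha v+v=uv,\qquad -\Box u+m^2u=v^*\Gamma^0v .
\]
Applying $i\Gamma^\alpha\del_\alpha+1-u$ gives $-\Box v+v=2uv+i\del_\alpha u\,\Gamma^\alpha v-u^2v$, and (H1)--(H3) hold. If $v_1$ is computed from the Dirac equation, the residual of that equation solves a linear Dirac equation with zero data, so it vanishes. Both theorems therefore hold for the three-dimensional Dirac-Klein-Gordon system with Dirac mass $1$ and scalar mass in $[0,1]$.

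\paragraph{Excluded terms.}
The sources $u^2$ and $(\del_tu)^2$ in the first equation cause blow-up when $m=0$ \cite{John79,John81}. A real multiple of $u\del_tv$ in the second equation acts on the modulus of the amplitudes rather than on their phase. For $m=0$, Ma and Zhang \cite{MZ} treat it under a sign condition on $\Qcal$. We do not treat it here.

\subsection*{Organisation of the paper}

Section \ref{sec:pre} collects notation and standard inequalities, and Section \ref{sec:linear} contains the linear estimates. In Section \ref{sec:boot} we set up a bootstrap argument and analyse $v$ along rays. Theorems \ref{thm:main} and \ref{thm:limit} are proved in Sections \ref{sec:proof} and \ref{sec:limit}.

\section{Notations and preliminaries}\label{sec:pre}

\subsection{The hyperboloidal foliation}

Let $\Kcal=\{r\le t-1\}$, $\Hcal_s=\{t=\sqrt{s^2+r^2}\}$, and
\[
\gamma=t/s=(1-|y|^2)^{-1/2}.
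\]
Unless stated otherwise, we work in $\{s\ge2\}$ with functions supported in $\Kcal$. There
\begin{equation}\label{eq:geom}
1\le\gamma\le t^{1/2}\le s\le t,\qquad s^2/(2t)\le t-r\le s^2/t .
\end{equation}
Moreover $t\le5/2$ on $\Hcal_2\cap\Kcal$, and $dt\,dx=\gamma^{-1}ds\,dx$. Implicit constants never depend on $m$, on $\eps$, or on the bootstrap parameters $C_1,s_1$ introduced later.

Put $L_a=x^a\del_t+t\del_a$ and $\ud_a=t^{-1}L_a$. We write $Z^I$ for a product of $|I|$ fields from $\{\del_\alpha,L_a\}$, in any order, and $L^J$ for a product of boosts. These operators commute with $\Box$. We set
\[
|\phi|_k=\sum_{|I|\le k}|Z^I\phi| .
\]
Each $[L_a,\del_\alpha]$ is a constant combination of translations, so $|\del\phi|_k$ is comparable to $\sum_{|I|\le k}|\del Z^I\phi|$. On $\Hcal_s$ we use the norms
\[
\|\phi\|_s^2=\int_{\RR^3}\big|\phi(\sqrt{s^2+r^2},x)\big|^2dx,\qquad
\|\phi\|_{*,s}=\sup_{T\ge s}T^{-1/2}\|\one_{T\le t\le2T}\,\phi\|_s ,
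\]
and we drop the index $s$ when it is clear. Dyadic decomposition in $t$ gives
\begin{equation}\label{eq:norms}
\begin{gathered}
\|t^{-a}\|\lesssim s^{3/2-a}\quad(a>3/2),\qquad \|t^{-1}\|_*\lesssim1,\\
\|\phi\|_*\le s^{-1/2}\|\phi\|,\qquad \|t^{-1/2}\phi\|\lesssim(\log s)^{1/2}\|\phi\|_* .
\end{gathered}
\end{equation}

\subsection{Energy estimates on hyperboloids}

The energy
\[
E_m(s,\phi)=\|\gamma^{-1}\del_t\phi\|_s^2+\sum_a\|\ud_a\phi\|_s^2+m^2\|\phi\|_s^2
\]
controls $\|\gamma^{-1}\del\phi\|_s^2$. It is conserved for free solutions with compact support on each hyperboloid, and (see \cite{LM-book})
\begin{equation}\label{eq:energy}
E_m(s,\phi)^{1/2}\le E_m(2,\phi)^{1/2}+\int_2^s\|(-\Box+m^2)\phi\|_{s'}\,ds'.
\end{equation}
We need the following variant.

\begin{lemma}\label{lem:energy}
Let $h^{\alpha\beta}$ be real and symmetric, with $|h|+|\del h|\le\eta t^{-1}$ and $\eta$ small. If $(-\Box+1-h^{\alpha\beta}\del_\alpha\del_\beta)\psi=f+g$, then
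\[
E_1(s,\psi)^{1/2}\lesssim E_1(2,\psi)^{1/2}+\sup_{2\le s'\le s}\|g\|_{s'}
+\int_2^s\Big(\|f\|_{s'}+\|\del_tg\|_{s'}+\frac\eta{s'}E_1(s',\psi)^{1/2}\Big)ds'.
\]
\end{lemma}

\begin{proof}
We may take $\psi$ real. Multiply by $\del_t\psi$ and integrate between two hyperboloids. We have
\[
h^{\alpha\beta}\del_\alpha\del_\beta\psi\,\del_t\psi
=\del_\alpha(h^{\alpha\beta}\del_\beta\psi\,\del_t\psi)-\tfrac12\del_t(h^{\alpha\beta}\del_\alpha\psi\,\del_\beta\psi)+O(|\del h||\del\psi|^2).
\]
The resulting boundary terms are $O(\eta E_1)$, because $t^{-1}\le\gamma^{-2}$. The bulk term is $O(\int\eta s'^{-1}E_1\,ds')$, because $\gamma^{-1}t^{-1}=s^{-1}\gamma^{-2}$. Finally write $g\del_t\psi=\del_t(g\psi)-\psi\del_tg$, apply the Cauchy-Schwarz inequality, and divide by $\sup_{s'\le s}E_1(s',\psi)^{1/2}$.
\end{proof}

\subsection{Useful inequalities}

\paragraph{Sobolev and Hardy inequalities.}
In the coordinates $x$ on $\Hcal_s$, the field $\ud_a$ is the partial derivative in $x^a$. On the ball $|x'-x|\le t/2$ we have $t/2\le t'\le3t/2$. The rescaled embedding $H^2\subset L^\infty$ on this ball gives
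\begin{equation}\label{eq:sobolev}
t^{3/2}\varpi|\phi|\lesssim\sum_{|J|\le2}\|\varpi L^J\phi\|,\qquad
t\,\varpi|\phi|\lesssim\sum_{|J|\le2}\|\varpi L^J\phi\|_*
\end{equation}
for each positive weight $\varpi$ whose values on every such ball are comparable. All our weights have this property. If $\phi$ has compact support on $\Hcal_s$, not necessarily in $\Kcal$, Hardy's inequality in $\RR^3$ gives
\begin{equation}\label{eq:hardy}
\|t^{-1}\phi\|_s\le2E_0(s,\phi)^{1/2}.
\end{equation}

\paragraph{The wave operator and null forms.}
Substituting $\del_a=\ud_a-y^a\del_t$ gives $|\Box\phi+\gamma^{-2}\del_t^2\phi|\lesssim t^{-1}|\del\phi|_1$ and $|\del^2\phi|\lesssim|\del_t^2\phi|+t^{-1}|\del\phi|_1$. Hence
\begin{equation}\label{eq:box}
|\Box\phi|_k\lesssim\gamma^{-2}|\del\phi|_{k+1},\qquad
|\del^2\phi|_k\lesssim\gamma^2\big(|\Box\phi|_k+t^{-1}|\del\phi|_{k+1}\big).
\end{equation}
For each null form $N$ in (H1), the same substitution gives
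\begin{equation}\label{eq:null}
|N(\phi,\psi)|\lesssim\gamma^{-2}|\del\phi||\del\psi|+|\ud\phi||\del\psi|+|\del\phi||\ud\psi| .
\end{equation}
Also, $Z^IN(\phi,\psi)$ is a combination of null forms in $Z^{I_1}\phi,Z^{I_2}\psi$ with $|I_1|+|I_2|\le|I|$; see \cite{Hormander}.

\section{Unified decay results for linear Klein-Gordon equations}\label{sec:linear}

\subsection{A mass independent $L^2$ estimate}

For $\lambda\ge1$, let $\one_\lambda$ be the indicator function of $\{t-r\le\lambda\}$.

\begin{proposition}\label{prop:dual}
Let $(-\Box+m^2)w=f+m\tilde f+\del_\alpha g^\alpha$, and put $M_0=E_0(2,w)^{1/2}+\|g\|_{s=2}$. Then
\begin{align}
\|\one_\lambda\gamma^{-1}w\|_s&\lesssim M_0+\int_2^s\big(s'\|\one_\lambda f\|_{s'}+\|\one_\lambda\tilde f\|_{s'}+\|\one_\lambda g\|_{s'}\big)ds',\label{eq:dual1}\\
\|t^{-1/2}w\|_s&\lesssim M_0+\int_2^s\big(\|t^{1/2}f\|_{s'}+\|\tilde f\|_{s'}+\|g\|_{s'}\big)ds'.\label{eq:dual2}
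\end{align}
\end{proposition}

\begin{proof}
We may take $w$ real and scalar. Let $\zeta\in C_c^\infty(\Hcal_s\cap\{t-r<\lambda\})$ with $\|\zeta\|_s=1$. The hyperboloid $\Hcal_s$ is a Cauchy surface of the open cone $\{t>r\}$. Let $\phi$ solve there
\[
(-\Box+m^2)\phi=0,\qquad \phi=0\ \text{ and }\ \del_t\phi=\gamma\zeta\ \text{ on }\Hcal_s .
\]
Between $\Hcal_2$ and $\Hcal_s$, the function $\phi$ is supported in the causal past of $\operatorname{supp}\zeta$. This part of the causal past is compact. It lies in $\{t-r<\lambda\}$, since $t-r$ does not decrease along future directed causal curves. Thus $E_m(s',\phi)=1$ for $2\le s'\le s$, and \eqref{eq:hardy} yields
\begin{equation}\label{eq:test}
\|t^{-1}\phi\|_{s'}+m\|\phi\|_{s'}+\|\gamma^{-1}\del\phi\|_{s'}\lesssim1 .
\end{equation}

Put $\del_\perp=\del_t+y^a\del_a=\gamma^{-2}\del_t+y^a\ud_a$. Integration of the identity $\phi(-\Box+m^2)w=\del^\alpha(w\del_\alpha\phi-\phi\del_\alpha w)$ gives
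\[
\Big[\int_{\Hcal_{s'}}(\phi\,\del_\perp w-w\,\del_\perp\phi)\,dx\Big]_{s'=2}^{s'=s}
=\int_2^s\int_{\Hcal_{s'}}\phi\,(f+m\tilde f+\del_\alpha g^\alpha)\,\gamma^{-1}dx\,ds'.
\]
The term on $\Hcal_s$ equals $-\int\gamma^{-1}w\zeta\,dx$. Integrate $\phi\,\del_\alpha g^\alpha$ by parts; this produces no term on $\Hcal_s$, where $\phi=0$. The terms on $\Hcal_2$ are $O(M_0)$ by \eqref{eq:hardy} and \eqref{eq:test}, because $t\le5/2$ on the supports of $w$ and $g$ there. The remaining integrand is bounded by
\[
\one_\lambda\big(s'|f|\,|t^{-1}\phi|+|\tilde f|\,|m\phi|+|g|\,|\gamma^{-1}\del\phi|\big).
\]
Using \eqref{eq:test} and taking the supremum over $\zeta$, we obtain \eqref{eq:dual1}.

Now take the norm of \eqref{eq:dual1} in $L^2([1,\infty),\lambda^{-2}d\lambda)$ and use Minkowski's inequality. In $\Kcal$ we have $\int_1^\infty\one_\lambda\lambda^{-2}d\lambda=(t-r)^{-1}$. This is at most $1$ and is comparable to $t/s^2$, which gives \eqref{eq:dual2}.
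\end{proof}

By density, \eqref{eq:energy} and \eqref{eq:dual1} hold for finite energy solutions with $g=0$ and $f,\tilde f\in L^1_sL^2_x$.

\subsection{Sources with critical decay}

We set
\[
\Lambda=1+\sqrt{ms}+m\sqrt t .
\]

\begin{proposition}\label{prop:linear}
Let $(-\Box+m^2)w=f$ for $2\le s<s_1$, with $E_m(2,w)^{1/2}\le M$.
\begin{itemize}
\item[(a)] Suppose $|f|\le f_1+mf_2$, where $f_1,f_2\ge0$, $\|s^{1/2}t^{3/2}f_1\|_{*,s}\le M$ and $\int_2^{s_1}\|f_2\|_s\,ds\le M$. Then
\[
E_m(s,w)^{1/2}+\|\Lambda w\|_{*,s}\lesssim M .
\]
\item[(b)] Suppose $|f|\le Mt^{-3}s^{-\mu}$ with $0<\mu\le1/4$. Then $\|(t-r)^\mu w\|_{*,s}\lesssim M$.
\end{itemize}
\end{proposition}

By \eqref{eq:norms}, part (a) applies, up to a constant, to $f_1=M\gamma^{1/2}t^{-3}$.

\begin{proof}
(a) Dyadic summation gives, for all $T'>0$,
\begin{equation}\label{eq:tail}
\|\one_{t\ge T'}f_1\|_{s'}\lesssim Ms'^{-1/2}\max(s',T')^{-1}.
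\end{equation}
In particular $\|f_1\|_{s'}\lesssim Ms'^{-3/2}$, and the energy bound follows from \eqref{eq:energy}.

Fix $s$ and $T\in[s,s^2]$, and let $\|\cdot\|_{(T)}$ denote the $L^2$ norm on $\Hcal_s\cap\{T\le t\le2T\}$. Larger $T$ do not matter, by \eqref{eq:geom}. We bound $T^{-1/2}\|w\|_{(T)}$ in three ways, one for each term of $\Lambda$.

First, the energy bound gives $m\sqrt T\cdot T^{-1/2}\|w\|_{(T)}\lesssim M$.

Second, take $\lambda=s^2/T\ge1$. Then $t-r\le\lambda$ on $\Hcal_s\cap\{t\ge T\}$, and $t\ge s'^2/(2\lambda)$ on $\Hcal_{s'}\cap\{t-r\le\lambda\}$. By \eqref{eq:dual1} and \eqref{eq:tail},
\begin{equation}\label{eq:shell}
\frac sT\|w\|_{(T)}\lesssim M+M\int_0^\infty\min(s'^{-1/2},\lambda s'^{-3/2})\,ds'\lesssim M\lambda^{1/2}.
\end{equation}
That is, $T^{-1/2}\|w\|_{(T)}\lesssim M$.

Third, we treat the weight $\sqrt{ms}$, with $m>0$. If $s\le mT$, then $\sqrt{ms}\le m\sqrt T$ and the first bound suffices. Otherwise let $\sigma=s/(mT)>1$. Write $f=f'+f''$ with $|f'|\le\one_{s'\ge\sigma}f_1$ and $|f''|\le\one_{s'<\sigma}f_1+mf_2$. Write $w=w'+w''$ accordingly, where $w'$ has zero data on $\Hcal_2$. Then \eqref{eq:energy}, and \eqref{eq:dual1} with $\lambda=s$, give
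\[
\|w'\|_{(T)}\lesssim Mm^{-1}\sigma^{-1/2},\qquad \|w''\|_{(T)}\lesssim M(T/s)\sigma^{1/2}.
\]
Both right-hand sides equal $MT^{1/2}(ms)^{-1/2}$.

(b) The integrand in \eqref{eq:shell} gains a factor $s'^{-\mu}$, so the right-hand side becomes $M\lambda^{1/2-\mu}$.
\end{proof}

\section{Setting of the bootstrap argument}\label{sec:boot}

\subsection{The assumptions and their first consequences}

Define
\begin{align*}
X_k(s)&=\sum_{|I|\le k}\Big(E_m(s,Z^Iu)^{1/2}+\|t^{-1/2}Z^Iu\|_s+E_1(s,Z^Iv)^{1/2}\Big),\\
X_*(s)&=\sum_{|I|\le8}\Big(E_m(s,Z^Iu)^{1/2}+\|Z^Iu\|_{*,s}\Big).
\end{align*}
We use the standard local theory \cite[Chapters 6 and 7]{Hormander}, \cite[Chapter 11]{LM-book}, in which $m^2u$ is a lower order term with bounded coefficient. For small $\eps$, the solution exists for $2\le t\le3$, is supported in $\Kcal$, and is $O(\eps)$ there, with $X_{14}(2)+X_*(2)\lesssim\eps$. It can be continued in $s$ as long as $X_{14}$ stays bounded and $t|u|$ stays small. By approximation of the data, it suffices to prove the a priori estimates for smooth solutions.

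Let $\delta\le1/100$ be the absolute constant fixed in \eqref{eq:parameters} below. Put $\delta_k=3^{k-14}\delta$ and $\eps_1=C_1\eps$, where $C_1$ is large and $\eps_1$ is small. We assume that on $[2,s_1)$
\begin{equation}\label{eq:boot}
X_k(s)\le\eps_1s^{\delta_k}\quad(6\le k\le14),\qquad X_*(s)\le\eps_1 .
\end{equation}
By \eqref{eq:sobolev},
\begin{gather}
t|u|_{12}+t^{3/2}\big(\gamma^{-1}|\del u|_{12}+m|u|_{12}+|v|_{12}+\gamma^{-1}|\del v|_{12}\big)\lesssim\eps_1s^\delta,\label{eq:rough}\\
t|u|_6+t^{3/2}\gamma^{-1}|\del u|_6\lesssim\eps_1 .\label{eq:sharpu}
\end{gather}
We will often use that $\gamma t^{-3/2}=s^{-1}t^{-1/2}\le\gamma^{1/2}t^{-5/4}\le t^{-1}$. Let $G_*$ denote the whole right-hand side of the second equation in \eqref{eq:model}.

\begin{lemma}
We have $|F|_{10}\lesssim\eps_1^2t^{-5/2+2\delta}$, and
\begin{gather}
|v|_{11}\lesssim\eps_1\gamma^{-1}t^{-3/2+2\delta},\qquad
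|v|_9\lesssim\eps_1\big(\gamma^{-3}+t^{-1/2}\big)t^{-3/2+2\delta},\label{eq:vcone}\\
|\del^2u|_8\lesssim\eps_1\big(m\gamma^2t^{-3/2+\delta}+\gamma^{3/2}t^{-7/4+2\delta}\big).\label{eq:hessian}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:rough} and \eqref{eq:null}, the null forms and the terms of degree at least three contribute $O(\eps_1^2t^{-3+3\delta})$ to $|F|_{10}$. Every other term contains $v$ or $\del v$ and contributes $O(\eps_1^2t^{-5/2+2\delta})$.

Likewise $|G_*|_{11}\lesssim\eps_1^2t^{-2+2\delta}$. Since $v=\Box v+G_*$, the first estimate in \eqref{eq:box} gives
\[
|v|_k\lesssim\gamma^{-2}|\del v|_{k+1}+\eps_1t^{-2+2\delta},\qquad k\le11 .
\]
Taking $k=11$ and then $k=9$ proves \eqref{eq:vcone}.

Since $\Box u=m^2u-F$, the second estimate in \eqref{eq:box} gives
\[
|\del^2u|_8\lesssim\eps_1\big(m\gamma^2t^{-3/2+\delta}+\gamma^3t^{-5/2+2\delta}\big).
\]
We also have $|\del^2u|_8\lesssim\eps_1\gamma t^{-3/2+\delta}$. The inequality $\min(a+b,c)\le a+b^{1/4}c^{3/4}$ now yields \eqref{eq:hessian}.
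\end{proof}

\subsection{The heavy field along rays}

We use the coordinates $(s,y)$, and a prime denotes $\del_s$ at fixed $y$. The boosts act on $y$ alone, with $L_ay^b=\delta_{ab}-y^ay^b$ and $L_a\gamma=\gamma y^a$. We have
\begin{equation}\label{eq:frame}
\begin{gathered}
\del_s=\gamma(\del_t+y^a\del_a)=\gamma^{-1}\del_t+s^{-1}y^aL_a,\qquad
\del_\alpha=n_\alpha\del_s+s^{-1}e^a_\alpha L_a,\\
-\Box=\del_s^2+3s^{-1}\del_s-s^{-2}\Delta_{\mathbb H},\qquad
\Delta_{\mathbb H}=\sum_aL_a^2-\sum_{a<b}(y^aL_b-y^bL_a)^2,
\end{gathered}
\end{equation}
where $e^a_0=-\gamma y^a$ and $e^a_b=\gamma^{-1}\delta_{ab}+\gamma y^ay^b$.

In this subsection we do not count powers of $\gamma$. We write $\phi=O_k(M)$ if $|\phi|_k\lesssim\gamma^KM$ for an absolute constant $K$. Multiplication by $e^{\pm is}$, or by a polynomial in $y$ and $\gamma^{\pm1}$, preserves such a bound. The operators $\del_s$ and $L_a$ lower $k$ by one.

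Let $q$ be the sum of the quadratic terms of $G$ of the types $u_ju_k$ and $u_j\del u_k$. With $p_\pm=p_\pm(u,y)$, define
\[
V=s^{3/2}(v-q),\qquad A_\pm=\tfrac12e^{\mp is}(V\mp iV'),\qquad
B_\pm=A_\pm-\tfrac14e^{\mp2is}p_\mp A_\mp .
\]
By \eqref{eq:rough} and \eqref{eq:frame},
\begin{equation}\label{eq:sizes}
\begin{gathered}
|q|_{12}\lesssim\eps_1^2t^{-2+2\delta},\qquad V=O_{12}(\eps_1s^\delta),\qquad A_\pm,B_\pm=O_{11}(\eps_1s^\delta),\\
p_\pm=O_{12}(\eps_1s^{-1+\delta}),\qquad p_\pm'=O_{12}(\eps_1s^{-3/2+\delta}),\qquad B_\pm-A_\pm=O_{11}(\eps_1s^{-1+2\delta}).
\end{gathered}
\end{equation}

\begin{lemma}
For every multi-index $\nu$ with $|\nu|\le2$,
\begin{align}
s^{3/2}\del^\nu v&=\sum_\pm(\pm in)^\nu e^{\pm is}B_\pm+O_9(\eps_1s^{-1/2+2\delta}),\label{eq:expansion}\\
B_\pm'&=\mp\tfrac i2p_\pm B_\pm+O_9(\eps_1s^{-3/2+3\delta}).\label{eq:ode}
\end{align}
\end{lemma}

\begin{proof}
For a term $\phi\psi$ of $q$ we have
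\[
\Box(\phi\psi)=2m^2\phi\psi+2\del^\alpha\phi\,\del_\alpha\psi-\psi(-\Box+m^2)\phi-\phi(-\Box+m^2)\psi .
\]
By \eqref{eq:rough} and the bound on $|F|_{10}$, it follows that $\Box q=O_9(\eps_1^2s^{-3+3\delta})$. The same bound holds for $G-q$, because by (H3) its quadratic terms are products of two of $\del u,v,\del v$. Now $(-\Box+1)(v-q)=G_*-q+\Box q$, and by \eqref{eq:frame}
\[
V''+V=s^{3/2}(-\Box+1)(v-q)+s^{-2}(\Delta_{\mathbb H}+\tfrac34)V .
\]
Therefore
\begin{equation}\label{eq:V}
V''+V=s^{3/2}\big(h^{\alpha\beta}(u)\del_\alpha\del_\beta v+ib^\alpha(u)\del_\alpha v+c(u)v\big)+O_9(\eps_1s^{-3/2+3\delta}).
\end{equation}
In particular $V''+V=O_9(\eps_1s^{-1+2\delta})$.

By \eqref{eq:frame} and \eqref{eq:sizes}, $s^{3/2}\del^\nu v=n^\nu\del_s^{|\nu|}V+O_9(\eps_1s^{-1/2+2\delta})$. Since $V=\sum_\pm e^{\pm is}A_\pm$ and $V'=\sum_\pm\pm ie^{\pm is}A_\pm$, this proves \eqref{eq:expansion}, first with $A_\pm$ and then with $B_\pm$.

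Next, $A_\pm'=\mp\frac i2e^{\mp is}(V''+V)=O_9(\eps_1s^{-1+2\delta})$. Inserting the expansion into \eqref{eq:V} gives
\[
A_\pm'=\mp\tfrac i2p_\pm A_\pm+\tfrac14(e^{\mp2is})'p_\mp A_\mp+O_9(\eps_1s^{-3/2+3\delta}).
\]
Both $(p_\mp A_\mp)'$ and $p_\pm(B_\pm-A_\pm)$ can be absorbed in the error, and \eqref{eq:ode} follows.
\end{proof}

By (H2), each component of $\Qcal$ is a Hermitian form. Hence
\[
\Qcal\Big(\sum_\pm e^{\pm is}(B_\pm,\pm inB_\pm)\Big)=\rho+\Re(e^{2is}\omega),\qquad
\rho=\sum_\pm\Qcal(B_\pm,\pm inB_\pm),
\]
where $\omega$ is bilinear in $B_+$ and $\overline{B_-}$, with coefficients polynomial in $n$. We have
\begin{equation}\label{eq:rho}
\rho,\omega=O_{11}(\eps_1^2s^{2\delta}),\qquad
\omega'=O_9(\eps_1^2s^{-1+3\delta}),\qquad
\rho'=O_9(\eps_1^2s^{-3/2+4\delta}).
\end{equation}
The last bound holds because $p_\pm$ are real scalars, so that the main term of \eqref{eq:ode} does not contribute to $\rho'$.

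For $0<\mu<1$ let $\chi=\chi_0(\gamma s^{-\mu})$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi$ is supported in the interior region
\[
\Ical=\{\gamma\le2s^\mu\}.
\]
All $Z$-derivatives of $\log t$ and $\log s$ of positive order are polynomials in $y$, $1/t$ and $t/s^2$. So $|\chi|_k+s|\chi'|_k+s^3|s^{-3}|_k\lesssim1$ in $\Kcal$. We remove the oscillating part of $\Qcal$ by means of
\[
Y_1=(4-m^2)^{-1}\chi\,s^{-3}\Re(e^{2is}\omega)=O_{11}(\eps_1^2s^{-3+2\delta}).
\]
Indeed, \eqref{eq:frame} and \eqref{eq:rho} give
\[
(-\Box+m^2)Y_1=-\chi s^{-3}\Re(e^{2is}\omega)+O_8(\eps_1^2s^{-4+3\delta}).
\]
Together with \eqref{eq:expansion}, this shows that
\begin{equation}\label{eq:Y1}
\chi\Qcal(v,\del v)+(-\Box+m^2)Y_1=\chi s^{-3}\rho+O_8(\eps_1^2s^{-7/2+4\delta}),
\end{equation}
with an error supported in $\Ical$.

\subsection{Sharp bounds for the heavy field and the source}

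We have used finitely many $O_k$ bounds. They hold with a common exponent $K\ge1$ that is independent of $\delta\le1/100$ and of $\mu$. We now fix
\begin{equation}\label{eq:parameters}
\mu=\frac1{8(K+6)},\qquad\delta=\frac\mu{16}.
\end{equation}
With this choice,
\begin{equation}\label{eq:trade}
\gamma^Ks^{4\delta}\lesssim\gamma^{-6}s^{1/4}\quad\text{in }\Ical,\qquad\qquad
t^{4\delta}\lesssim\gamma^{1/2}\quad\text{if }s\le2\gamma^{1/\mu}.
\end{equation}

\begin{proposition}\label{prop:sharp}
We have
\begin{equation}\label{eq:sharpv}
|v|+|\del v|+|\del^2v|\lesssim\eps_1\gamma^{-1/2}t^{-3/2}.
\end{equation}
Moreover $\Qcal(v,\del v)+(-\Box+m^2)Y_1=\chi s^{-3}\rho+R$, where
\begin{equation}\label{eq:source}
|Y_1|_9\lesssim\eps_1^2t^{-2},\qquad |R|_8\lesssim\eps_1^2t^{-3}s^{-\mu},\qquad
|\rho|_8+s^{5/4}|\rho'|_8\lesssim\eps_1^2\gamma^{-6}\ \text{ in }\Ical .
\end{equation}
\end{proposition}

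\begin{proof}
In the region $\gamma\ge s^\mu$, the estimates \eqref{eq:vcone} and \eqref{eq:trade} give $|v|_{11}\lesssim\eps_1\gamma^{-1/2}t^{-3/2}$. This proves \eqref{eq:sharpv} there, and it gives $|(1-\chi)\Qcal|_8\lesssim\eps_1^2t^{-3}s^{-\mu}$. The bounds for $R$, $Y_1$ and $\rho'$ now follow from \eqref{eq:rho}, \eqref{eq:Y1} and \eqref{eq:trade}.

The ray with a given $y$ lies in $\Ical$ exactly for $s\ge s_y:=\max(2,(\gamma/2)^{1/\mu})$. At $s=s_y$ both parts of \eqref{eq:trade} apply, and $t^{-1/2}\lesssim\gamma^{-3}$. We use the second formula for $\del_s$ in \eqref{eq:frame} and the bound for $|v|_9$ in \eqref{eq:vcone}. For $|J|\le8$ they give, at $s=s_y$,
\[
|L^JA_\pm|\lesssim s^{3/2}|v-q|_9\lesssim\eps_1\gamma^{-9/2}t^{2\delta}\lesssim\eps_1\gamma^{-4}.
\]
The same bound holds for $L^JB_\pm$, by \eqref{eq:sizes} and \eqref{eq:trade}. Since $|L^Jn|\lesssim\gamma$, we obtain
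\begin{equation}\label{eq:entry}
|B_\pm|\lesssim\eps_1\gamma^{-4},\qquad|L^J\rho|\lesssim\eps_1^2\gamma^{-6}\quad(|J|\le8)
\end{equation}
at $s=s_y$. For $s\ge s_y$, \eqref{eq:ode} gives $\big|\del_s|B_\pm|\big|\lesssim\eps_1\gamma^{-6}s^{-5/4}$, and we know that $|\del_sL^J\rho|\lesssim\eps_1^2\gamma^{-6}s^{-5/4}$. Hence \eqref{eq:entry} holds throughout $\Ical$. By \eqref{eq:expansion}, for $|\nu|\le2$ we have $|\del^\nu v|\lesssim\eps_1s^{-3/2}\gamma^{-2}$ in $\Ical$, which is \eqref{eq:sharpv}.

Finally, if $|I|\le8$ and $Z^I$ contains a translation, then $|Z^I\rho|\lesssim|\del\rho|_7$. By \eqref{eq:frame} and \eqref{eq:rho}, $\del\rho=O_7(\eps_1^2s^{-1+2\delta})$. So $|Z^I\rho|\lesssim\eps_1^2\gamma^{-6}$ in $\Ical$ in this case too.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Low order estimates for the light field}

\begin{proposition}\label{prop:low}
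Under \eqref{eq:boot}, for $|I|\le8$,
\[
E_m(s,Z^Iu)^{1/2}+\|\Lambda Z^Iu\|_{*,s}\lesssim\eps+\eps_1^2 .
\]
\end{proposition}

\begin{proof}
A mixed quadratic term of $F$ is a multiple of $\phi\psi$, where $\phi$ is a component of $(u,\del u)$ and $\psi$ is a real component of $(v,\del v)$. We use the identity
\[
\phi\psi+(-\Box+m^2)(\phi\psi)=-2\del^\alpha\phi\,\del_\alpha\psi+\psi(-\Box+m^2)\phi+\phi(-\Box+1)\psi .
\]
By \eqref{eq:model}, the last two terms have degree at least three. If $\phi$ is undifferentiated, we apply the identity once more to $\del^\alpha\phi\,\del_\alpha\psi$. This produces a combination $Y_2$ of products $\del^{\le1}u\,\del^{\le2}v$ such that $\tilde u=u+Y_1+Y_2$ satisfies
\[
(-\Box+m^2)\tilde u=\chi s^{-3}\rho+R+F_{\rm null}+F_{\rm mix}+F_{\rm cub}.
\]
Here $F_{\rm null}$ consists of the null forms in (H1), and $F_{\rm mix}$ is a combination of products $\del^2u\,\del^{\le3}v$. The term $F_{\rm cub}$ is a polynomial in $\del^{\le3}u$ and $\del^{\le4}v$ whose monomials have degree at least three.

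By \eqref{eq:source}, $|\chi s^{-3}\rho+R|_8\lesssim\eps_1^2t^{-3}$. By \eqref{eq:null}, \eqref{eq:rough} and \eqref{eq:sharpu},
\[
|F_{\rm null}|_8\lesssim\gamma^{-2}|\del u|_4|\del u|_8+t^{-1}|u|_9|\del u|_8
\lesssim\eps_1t^{-3/2}\gamma^{-1}|\del u|_8+\eps_1^2\gamma^{1/2}t^{-13/4+2\delta}.
\]
By \eqref{eq:vcone} and \eqref{eq:hessian},
\[
|F_{\rm mix}|_8\lesssim|\del^2u|_8|v|_{11}\lesssim\eps_1^2\big(m\gamma t^{-3+3\delta}+\gamma^{1/2}t^{-13/4+4\delta}\big).
\]
Each factor in $F_{\rm cub}$ has $|\cdot|_8\lesssim\eps_1t^{-1+\delta}$. Each factor other than an undifferentiated $u$ has $|\cdot|_8\lesssim\eps_1\gamma^{1/2}t^{-5/4+\delta}$. Using \eqref{eq:sharpu} for the monomials in $u$ alone, we get
\[
|F_{\rm cub}|_8\lesssim\eps_1^3\gamma^{1/2}t^{-13/4+3\delta}+\eps_1^2t^{-2}|u|_8 .
\]
Altogether $|(-\Box+m^2)\tilde u|_8\lesssim f_1+mf_2$, with
\[
f_1=\eps_1^2\gamma^{1/2}t^{-3}+\eps_1t^{-3/2}\gamma^{-1}|\del u|_8+\eps_1t^{-2}|u|_8,\qquad
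f_2=\eps_1^2s^{-1}t^{-2+3\delta}.
\]
By \eqref{eq:norms} and \eqref{eq:boot},
\[
\|s^{1/2}t^{3/2}f_1\|_*\lesssim\eps_1^2+\eps_1X_*\lesssim\eps_1^2,\qquad\|f_2\|\lesssim\eps_1^2s^{-3/2+3\delta}.
\]
Proposition \ref{prop:linear}(a) gives the claim for $\tilde u$. It passes to $u$ by \eqref{eq:norms}, since $|Y_1+Y_2|_9\lesssim\eps_1^2t^{-2}$ and $\Lambda\lesssim t^{1/2}$.
\end{proof}

\subsection{High order estimates on the hyperboloids}

\begin{proposition}\label{prop:high}
Under \eqref{eq:boot}, $X_k(s)\lesssim(\eps+\eps_1^2)s^{\delta_k}$ for $6\le k\le14$.
\end{proposition}

\begin{proof}
Let $q_0$ be the sum of the terms $u_ju_l$ of $G$. For $|I|\le k$ we have
\begin{equation}\label{eq:commuted}
\big(-\Box+1-h^{\alpha\beta}(u)\del_\alpha\del_\beta\big)Z^Iv=f_I+Z^Iq_0,
\end{equation}
where $f_I$ is the sum of $Z^I(ib^\alpha(u)\del_\alpha v+c(u)v+G-q_0)$ and of commutator terms
\begin{equation}\label{eq:commutator}
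Z^{I_1}u\;\del^2Z^{I_2}v,\qquad|I_1|+|I_2|\le k,\quad|I_2|\le k-1 .
\end{equation}
By \eqref{eq:sharpu}, Lemma \ref{lem:energy} applies to \eqref{eq:commuted} with $\eta\lesssim\eps_1$. The required bound for $E_1(s,Z^Iv)$ therefore follows from
\begin{equation}\label{eq:needv}
\|f_I\|+\|\del_tZ^Iq_0\|+s^{-1}\|Z^Iq_0\|\lesssim\eps_1^2s^{-1+\delta_k}.
\end{equation}

\emph{The case $k=6$.}
The terms of $X_6$ which involve $u$ are bounded by Proposition \ref{prop:low} and the last estimate in \eqref{eq:norms}. Consider a quadratic term of $f_I$ or $\del_tZ^Iq_0$ which involves $u$. By \eqref{eq:sharpu}, one of its factors is $O(\eps_1t^{-1})=O(\eps_1s^{-1}\gamma^{-1})$, while the other, multiplied by $\gamma^{-1}$, has norm $O(X_6)$. All remaining terms are $O(\eps_1^2t^{-3+3\delta})$ by \eqref{eq:rough}, and $|Z^Iq_0|\lesssim\eps_1^2t^{-2}$. This proves \eqref{eq:needv}.

\emph{Products for $7\le k\le14$.}
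Define
\[
P_j(s)=\sup_{\Hcal_s}\Big(t|u|_{j+1}+t^{3/2}\big(\gamma^{-1}|\del u|_{j+1}+|v|_j+|\del v|_j+\gamma^{-1}|\del^2v|_j\big)\Big).
\]
Then $P_0\lesssim\eps_1$ by \eqref{eq:sharpu} and \eqref{eq:sharpv}, and $P_j\lesssim X_{j+3}$ by \eqref{eq:sobolev}. For integers $1\le j\le k/2$ we have $j+3\le k-1$. Since $3\delta_{k-1}=\delta_k$, it follows that
\[
\Pi:=s^{-1}\max_{0\le j\le k/2}(P_j+P_j^2)X_{k-j}\lesssim\eps_1^2s^{-1+\delta_k}.
\]
When $Z^I$ acts on a monomial, each resulting term has a \emph{high} factor carrying at most $k-j$ vector fields and \emph{low} factors carrying at most $j$, for some $j\le k/2$. Let $\xi$ stand for any of $\del u,v,\del v$. We have
\begin{equation}\label{eq:highlow}
\begin{gathered}
\big\|t^{-1/2}|u|_{k-j}\big\|+\big\|\gamma^{-1}|\xi|_{k-j}\big\|+\big\||v|_{k-j}\big\|\lesssim X_{k-j},\\
|u|_{j+1}+|\xi|_j\lesssim s^{-1}\gamma^{-1}P_j,\qquad
|\xi|_j+|\del^2u|_j+|\del^2v|_j\lesssim s^{-1}t^{-1/2}P_j .
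\end{gathered}
\end{equation}
These bounds give
\begin{equation}\label{eq:products}
\|Z^I(u\xi)\|+\|Z^I(\xi\xi)\|+s^{-1}\|Z^I(uu)\|+\|t^{1/2}Z^I\mathcal C\|\lesssim\Pi
\end{equation}
for every monomial $\mathcal C$ in $u,\xi$ of degree at least three. For the last term, two low factors contribute $t^{-2}P_j^2$, and any further low factor is bounded.

\emph{The energies.}
For \eqref{eq:commutator} with $|I_2|\le k/2$, we use \eqref{eq:highlow} with $j=|I_2|$ and put $Z^{I_1}u$ in $L^2$. Otherwise we take $j=k-1-|I_2|$, so that $|I_1|\le j+1$, and put $Z^{I_1}u$ in $L^\infty$. In both cases the norm is $O(\Pi)$. As $\del q_0$ is of the type $u\xi$, \eqref{eq:needv} follows from \eqref{eq:products}. By (H1), $F$ has no term of the type $uu$. Hence $\|Z^IF\|\lesssim\Pi$, and \eqref{eq:energy} gives the required bound for $E_m(s,Z^Iu)$.

\emph{The norm $\|t^{-1/2}Z^Iu\|$.}
By \eqref{eq:dual2}, it suffices to write
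\[
Z^IF=f+\del_\alpha g^\alpha\qquad\text{with}\qquad\|t^{1/2}f\|+\|g\|\lesssim\Pi .
\]
Note that $Z^I\del_\alpha$ is a combination of operators $\del_\beta Z^{I'}$ with $|I'|\le|I|$. The terms of degree at least three are covered by \eqref{eq:products}. The quadratic terms fall into four cases.
\begin{enumerate}
\item \emph{Null forms.} Let $\phi$ be the high and $\psi$ the low argument. By \eqref{eq:null}, the term is bounded by $(\gamma^{-1}|\del\phi|+|\ud\phi|)(|\del\psi|+\gamma|\ud\psi|)$. The first bracket has norm $O(X_{k-j})$, and the second is $O(s^{-1}t^{-1/2}P_j)$. The term goes into $f$.
\item \emph{Products $\xi\xi$ whose low factor comes from $v$ or $\del v$.} This factor times $t^{1/2}$ is $O(s^{-1}\gamma^{-1}P_j)$. The term goes into $f$.
\item \emph{Products of a low factor $\phi=Z^{I_1}\del u$ with a high factor $Z^{I_2}v$ or $\del_\alpha Z^{I_2}v$.} The first kind goes into $f$, by \eqref{eq:highlow}. The second equals $\del_\alpha(\phi Z^{I_2}v)-\del_\alpha\phi\,Z^{I_2}v$, which has the required form, again by \eqref{eq:highlow}.
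\item \emph{The terms $u\del v$ and $uv$.} Before applying $Z^I$, we write
\begin{gather*}
u\del_\alpha v=\del_\alpha(uv)-\del_\alpha u\,v,\qquad
uv=\del^\alpha(u\del_\alpha v)-\del^\alpha u\,\del_\alpha v+uG_*,\\
u\,h^{\alpha\beta}(u)\del_\alpha\del_\beta v=\del_\alpha\big(u\,h^{\alpha\beta}(u)\del_\beta v\big)-\del_\alpha\big(u\,h^{\alpha\beta}(u)\big)\del_\beta v .
\end{gather*}
The expressions under the divergences go into $g$, by \eqref{eq:products}. What remains has degree at least three or belongs to cases 2 and 3.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:low} and \ref{prop:high} give \eqref{eq:boot} with $\eps_1$ replaced by $C(\eps+\eps_1^2)$, where $C$ is independent of $m$, $C_1$ and $s_1$. We take $C_1\ge4C$, large enough that \eqref{eq:boot} holds strictly at $s=2$. Then we take $\eps_0$ so small that $CC_1\eps_0\le1/4$ and Lemma \ref{lem:energy} applies. The bounds \eqref{eq:boot} improve by a factor $1/2$. By continuity the solution is global and satisfies \eqref{eq:boot} for all $s\ge2$.

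For $s\ge2$, the bound for $u$ in \eqref{eq:decay} follows from Proposition \ref{prop:low} and \eqref{eq:sobolev} with $\varpi=\Lambda$. The bound for $v$ is \eqref{eq:sharpv}. In the rest of $\Kcal\cap\{t\ge2\}$ we have $t\le5/2$, and the local theory applies.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

From now on $F=F(v,\del v)$. All the preceding estimates hold for $2\le s<\infty$ with $\eps_1\lesssim\eps$. A superscript indicates the mass.

\subsection{Comparison up to an intermediate time}

\begin{lemma}\label{lem:compare}
There is an absolute constant $C_0\ge0$ such that, for $|J|\le2$,
\[
|L^J(B^m_\pm-B^0_\pm)|+|L^J(\rho^m-\rho^0)|\lesssim m^{1/2}s^{C_0}.
\]
\end{lemma}

\begin{proof}
Put $\dot u=u^m-u^0$ and $\dot v=v^m-v^0$, and let
\[
D(s)=\sup_{2\le s'\le s}\Big(E_0(s',\dot u)^{1/2}+\|t^{-1/2}\dot u\|_{s'}+E_1(s',\dot v)^{1/2}\Big).
\]
The local energy estimate gives $D(2)\lesssim m$. We have $-\Box\dot u=F^m-F^0-m^2u^m$. By \eqref{eq:sharpv} and the bound $m\|u^m\|\lesssim\eps$, we get $\|t^{1/2}\Box\dot u\|\lesssim\eps s^{-1}D+ms$.

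Next, $(-\Box+1-h^{\alpha\beta}(u^m)\del_\alpha\del_\beta)\dot v=f+g$ with $g=q_0(u^m)-q_0(u^0)$. By \eqref{eq:sharpu} and \eqref{eq:sharpv},
\[
|f|+|\del_tg|\lesssim\eps s^{-1}\big(\gamma^{-1}(|\del\dot u|+|\dot v|+|\del\dot v|)+t^{-1/2}|\dot u|\big),\qquad|g|\lesssim\eps t^{-1}|\dot u| .
\]
Hence \eqref{eq:energy}, \eqref{eq:dual2} and Lemma \ref{lem:energy} give
\[
D(s)\lesssim ms^2+\eps D(s)+\eps\int_2^sD(s')\,\frac{ds'}{s'} .
\]
For small $\eps$, Gronwall's inequality yields $D(s)\lesssim ms^3$.

Regard $(\dot u,\dot v)$ as a function of $(s',x)\in[s,s+1]\times\RR^3$. Its $L^2$ norm is $O(ms^4)$, and by \eqref{eq:boot} its $H^{14}$ norm is bounded by a power of $s$. By interpolation and the embedding $H^7\subset C^4$, the quantity $|\dot u|_4+|\dot v|_4$ is bounded by $m^{1/2}$ times a power of $s$. Finally, $L^JB_\pm$ and $L^J\rho$ are polynomials in the $Z$-derivatives of $(u,v)$ of order at most four. Their coefficients are independent of $m$ and are bounded in $\Kcal$ by powers of $s$.
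\end{proof}

By \eqref{eq:source}, $\rho^m(s,y)$ has a limit $\rho^m_\infty(y)$ as $s\to\infty$, and for $|J|\le8$
\begin{equation}\label{eq:rholimit}
|L^J\rho^m_\infty|\lesssim\gamma^{-6},\qquad|L^J(\rho^m-\rho^m_\infty)|\lesssim\gamma^{-6}s^{-1/4}\ \text{ in }\Ical .
\end{equation}
For $m>0$ we set
\[
\sigma=2m^{-1/(2C_0+4)},\qquad\kappa=\frac\mu{4C_0+8}.
\]
Then $\sigma^{-\mu}\lesssim m^{2\kappa}$ and $m\sigma\lesssim\sigma^{-1}$. At $s=\sigma$ the differences in Lemma \ref{lem:compare} are $O(\sigma^{-2})$. If $\gamma\le\sigma^\mu$, we combine this with the second bound in \eqref{eq:rholimit}. If $\gamma\ge\sigma^\mu$, we use the first bound. In both cases
\begin{equation}\label{eq:rhodiff}
|L^J(\rho^m_\infty-\rho^0_\infty)|\lesssim m^{2\kappa}\gamma^{-3},\qquad|J|\le2 .
\end{equation}

\subsection{The profile of the light field}

The retarded fundamental solution of $-\Box+m^2$ is
\begin{equation}\label{eq:kernel}
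\Gcal_m=\Gcal_0-\one_{t>r}\,\frac{mJ_1(ms)}{4\pi s},
\end{equation}
where $\Gcal_0$ is the usual positive measure on the forward light cone and $J_1$ is the Bessel function. Let $\Scal_m=\one_{t>r}s^{-3}\rho^m_\infty(y)$. This function is homogeneous of degree $-3$, and $|L^J\Scal_m|\lesssim\gamma^{-3}t^{-3}$ for $|J|\le8$. In particular it is locally integrable. We define $W_m=\Gcal_m*\Scal_0$, and we check below that this agrees with the definition in Theorem \ref{thm:limit}.

\begin{lemma}\label{lem:profile}
In $\Kcal\cap\{s\ge2\}$ we have
\begin{equation}\label{eq:profile}
|u^m-W_m|\lesssim t^{-1}\big((t-r)^{-\mu}+m^{2\kappa}(1+ms)^{-1/2}\big).
\end{equation}
In $\{t>r\}$ we have $|W_1|\lesssim t^{-1}((t-r)^{-\mu}+s^{-1/2})$ and $|W_m-W_0|\lesssim m^2t$.
\end{lemma}

\begin{proof}
Let $\vartheta_0$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[4,\infty)$, and put $\vartheta=\vartheta_0(s^2/t)$. Then $\vartheta$ is supported in $\Kcal\cap\{s\ge2\}$, and $L^J\vartheta$, $L^J\chi$ are bounded. Throughout the proof we apply Proposition \ref{prop:linear} after commuting with $L^J$, $|J|\le2$, and then use \eqref{eq:sobolev}.

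The function $w=u^m+Y_1-\Gcal_m*(\vartheta\Scal_m)$ is supported in $\Kcal$ and solves
\[
(-\Box+m^2)w=R+(F-\Qcal)+\chi s^{-3}(\rho^m-\rho^m_\infty)+(\chi-\vartheta)\Scal_m .
\]
Here $F-\Qcal$ has degree at least three in $(v,\del v)$, and $\gamma\gtrsim s^\mu$ on the support of $\chi-\vartheta$. So the right-hand side and its boosts up to order two are $O(t^{-3}s^{-\mu})$. Proposition \ref{prop:linear}(b) gives $|w|\lesssim t^{-1}(t-r)^{-\mu}$, and $Y_1$ satisfies the same bound. By \eqref{eq:rhodiff} and Proposition \ref{prop:linear}(a),
\[
|\Gcal_m*(\vartheta(\Scal_m-\Scal_0))|\lesssim m^{2\kappa}t^{-1}\Lambda^{-1},\qquad
|\Gcal_m*(\vartheta\Scal_0)|\lesssim t^{-1}\Lambda^{-1}.
\]

It remains to treat $(1-\vartheta)\Scal_0$. Put $\Sigma=(\vartheta_0(s^2/t)-\vartheta_0(s^2/(2t)))\Scal_0$. By homogeneity,
\[
(1-\vartheta)\Scal_0=\sum_{j\ge1}2^{3j}\Sigma(2^jt,2^jx)\qquad\text{in }L^1_{\rm loc}.
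\]
The function $\Sigma$ is supported in $\Kcal\cap\{s\ge2,\ \gamma\ge s/8\}$. Proposition \ref{prop:linear}(b) gives $|\Gcal_{m'}*\Sigma|\lesssim t^{-1}(t-r)^{-\mu}$ for all $m'\in[0,1]$. By scaling,
\[
|\Gcal_m*((1-\vartheta)\Scal_0)|\le\sum_{j\ge1}2^j\big|(\Gcal_{2^{-j}m}*\Sigma)(2^jt,2^jx)\big|\lesssim t^{-1}(t-r)^{-\mu}.
\]
This proves the first two bounds. For the last one, \eqref{eq:kernel} and $|J_1(z)|\le|z|/2$ give $|W_m-W_0|\lesssim m^2\int_{t'\le t}|\Scal_0|\,dt'dx'\lesssim m^2t$.
\end{proof}

\subsection{The scattering amplitudes}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $y$ range over a compact subset of the unit ball, on which constants may now depend. We omit the argument $y$ of $p_\pm$. As $p_\pm$ is real, \eqref{eq:ode} gives, for $2\le s_0\le s$,
\begin{equation}\label{eq:integrated}
B^m_\pm(s)=\exp\Big(\mp\frac i2\int_{s_0}^sp_\pm(u^m)\,ds'\Big)B^m_\pm(s_0)+O(s_0^{-1/4}).
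\end{equation}

(i) and (ii). If $m>0$, then $p_\pm(u^m)=O(m^{-1}s^{-3/2})$ by \eqref{eq:decay}. So $B^m_\pm$ has a limit $a^m_\pm$ as $s\to\infty$. For $m=0$, write $W_0=U(y)/s$ and set $\Theta_\pm=\frac12p_\pm(U)$. By \eqref{eq:profile}, $\frac12p_\pm(u^0)=\Theta_\pm/s+O(s^{-1-\mu})$. Hence there is $a^0_\pm$ with
\begin{equation}\label{eq:B0}
B^0_\pm(s)=a^0_\pm e^{\mp i\Theta_\pm\log s}+O(s^{-\mu}).
\end{equation}
Now (i) follows from \eqref{eq:expansion}. By (H2) and \eqref{eq:B0}, $\rho^0_\infty=\sum_\pm\Qcal(a^0_\pm,\pm ina^0_\pm)$. Thus the two definitions of $W_m$ agree, and (ii) follows from \eqref{eq:profile}.

(iii). By Lemma \ref{lem:profile}, the integral
\[
\Xi_\pm(y)=\frac12\int_0^\infty p_\pm\big(W_1-\one_{s\le1}W_0\big)\,ds
\]
converges absolutely. Moreover, since $W_m(s,y)=mW_1(ms,y)$,
\[
\frac12\int_\sigma^\infty p_\pm(W_m)\,ds=\frac12\int_{m\sigma}^\infty p_\pm(W_1)\,ds
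=-\Theta_\pm\log(m\sigma)+\Xi_\pm+O\big((m\sigma)^2\big).
\]
By \eqref{eq:profile}, replacing $W_m$ by $u^m$ on the left costs $O(\sigma^{-\mu}+m^{2\kappa}\log(2/m))=O(m^\kappa)$. Lemma \ref{lem:compare} and \eqref{eq:B0} give
\[
B^m_\pm(\sigma)=a^0_\pm e^{\mp i\Theta_\pm\log\sigma}+O(m^\kappa).
\]
We insert both formulas into \eqref{eq:integrated} with $s_0=\sigma$ and let $s\to\infty$. The terms $\log\sigma$ cancel, and (iii) follows.

(iv). Let $\widetilde E(s)=E_1(s,v^0)-\int_{\Hcal_s}u^0(v^0)^2dx$, which is comparable to $E_1(s,v^0)$. The energy identity and \eqref{eq:sharpu} give
\[
\widetilde E'(s)=-\int_{\Hcal_s}\gamma^{-1}\del_tu^0\,(v^0)^2dx=O(\eps s^{-3/2})\widetilde E(s).
\]
We have $\widetilde E(2)>0$. Otherwise backward uniqueness for the linear equation $(-\Box+1-u^0)v^0=0$ would give $(v_0,v_1)=0$. So $E_1(s,v^0)$ is bounded below by a positive constant.

In the variable $z=x/s=\gamma y$,
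\[
E_1(s,v^0)\lesssim\int_{\RR^3}s^3\big(|v^0|^2+|\del v^0|^2\big)dz .
\]
By \eqref{eq:sharpv}, the integrand is $O(\gamma^{-4})=O((1+|z|^2)^{-2})$, uniformly on $\RR^3$. If $a^0_\pm\equiv0$, it tends to zero pointwise by \eqref{eq:expansion} and \eqref{eq:B0}. Dominated convergence then contradicts the lower bound.

Thus the continuous function $\rho^0_\infty=|a^0_+|^2+|a^0_-|^2$ is nonnegative, and it is positive on an open set of rays. Each of these rays meets the backward light cone of any given point of $\{t>r\}$. By Kirchhoff's formula, $W_0=\Gcal_0*\Scal_0>0$ in $\{t>r\}$. Since $p_\pm(u)=u$ here, we get $\Theta_\pm=U/2>0$. By (iii), $a^m_\pm(y)$ has no limit as $m\to0$ at any point where $a^0_\pm(y)\ne0$.
\end{proof}

\end{document}
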